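\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.78]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}\newcommand{\sA}{\mathsf A}\newcommand{\KK}{\mathrm{K3}^{[2]}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\NS}{NS}

\title[Deformation classes of terminalizations]{Deformation classes of terminalizations of quotients\\ of Fano varieties of lines and of $\KK$-type fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a terminalization of a finite symplectic quotient of a fourfold of $\KK$-type. We prove that, if $b_2(Y)\ge4$, the deformation class of $Y$ depends only on the action of the group on its coinvariant lattice. In particular the two cubic fourfolds with an action of $A_7$ give the same class, and exactly three classes have $b_2=4$ and simply connected regular locus. For Fano varieties of lines, we classify the terminalizations with simply connected regular locus up to deformation, apart from one undecided pair with $b_2=7$. Two further new classes appear, with $b_2=5$ and $b_2=8$.
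\end{abstract}
\maketitle

\section{Introduction}

Most known singular irreducible holomorphic symplectic (IHS) fourfolds are terminalizations of quotients of smooth fourfolds by finite symplectic groups. The construction goes back to Fujiki \cite{Fuj83}. Menet \cite{Men22} developed it for squares of K3 surfaces, and Bertini, Grossi, Mauri and Mazzon \cite{BGMM25} treated induced actions on Hilbert schemes and generalized Kummer varieties. We call a deformation class \emph{new} if it occurs neither in \cite[Theorem 1.11]{Men22} nor in \cite{BGMM25}.

Mazzon \cite{Maz26} considered Fano varieties of lines on smooth cubic fourfolds, with groups acting on the cubic. She computed $b_2$ and the fundamental group of the regular locus of each terminalization, and found at least two new classes, given by $A_7$ and $L_2(11)$, with $b_2=4$. She left two questions open. Do the two cubics with an action of $A_7$ lead to the same deformation class? Are there new classes with $b_2>4$? Later, Donten-Bury, Kapustka, Piroddi and Wawak \cite{DKPW26} obtained terminalizations with $b_2=4$ from actions of $L_3(4)$, $A_7$, $L_2(11)$ and $M_{10}$ on double EPW sextics.

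We answer both questions affirmatively. The first answer is a special case of a statement about all fourfolds of $\KK$-type.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let a finite group $G$ act symplectically on projective manifolds $X$ and $X'$ of $\KK$-type, with $G$-equivariantly isometric coinvariant lattices. Let $Y$ and $Y'$ be terminalizations of $X/G$ and $X'/G$. If $b_2(Y)\geq4$, then $Y$ and $Y'$ are deformation equivalent.
\end{theorem}

The hypothesis on $b_2$ holds whenever $X/G$ is not terminal, and it cannot be removed. Indeed, $C_{11}$ has two inequivalent actions with the same coinvariant lattice \cite{HM19}. Their quotients are terminal with $b_2=3$, and a deformation between them would lift to the universal quasi-\'etale covers.

\begin{cor}[Corollary \ref{cor:four}]
Terminalizations of finite symplectic quotients of $\KK$-type fourfolds with $b_2=4$ and simply connected regular locus form exactly three deformation classes, one for each of the groups $L_2(11)$, $A_7$ and $L_3(4)$. Exactly two of them come from cubic fourfolds.
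\end{cor}

When the invariant lattice has rank $3$, the actions in Theorem \ref{intro:main} need not be deformation equivalent, so the deformation from $Y$ to $Y'$ has to leave the family of quotients. We detect it by conjugating with automorphisms of $\C$. Conjugation respects deformation equivalence when $b_2\ge4$. On the other hand, by complex multiplication, it sends the projective fibres of a single twistor family to actions with different invariant lattices. For singular K3 surfaces, the analogous change of transcendental lattice is due to Sch\"utt and Shimada \cite{Sch07,Shi09}. Chains of algebraic families joining smooth hyperk\"ahler varieties were used by Soldatenkov \cite{Sol22}.

We then return to cubic fourfolds. As in \cite{BGMM25,Maz26} we restrict to simply connected regular loci, the other terminalizations being quasi-\'etale quotients of these.

\begin{theorem}[Theorems \ref{thm:class} and \ref{thm:new}]\label{intro:class}
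Let $F$ be the Fano variety of lines on a smooth cubic fourfold, $G$ a finite group of symplectic automorphisms of the cubic, and $Y$ a terminalization of $F/G$ with simply connected regular locus.
\begin{enumerate}
\item $Y$ is deformation equivalent to one of the $32$ varieties of Table \ref{table:classes}, and all of these occur.
\item Different rows give different deformation classes, except possibly the rows $A_{4,3}$ and $S_3\wr C_2$.
\item Besides $L_2(11)$ and $A_7$, the groups $A_{3,5}$ and $C_3^3\rtimes D_8$ give new classes, with $b_2=5$ and $b_2=8$ respectively. No other row is new, except possibly $C_3^3\rtimes S_4$.
\end{enumerate}
\end{theorem}

Both exceptions have $b_2=7$, and we have not been able to decide them. For every other value of $b_2$ the classification is complete. The new class with $b_2=8$ contains a Fujiki fourfold whose group is not admissible in the sense of \cite{Men22}, a case not classified there.

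\section{Notation and Definitions}

\subsection{Groups}
We write $C_n$ and $D_{n}$ for the cyclic and dihedral groups of order $n$, and $A_{m,n}=(S_m\times S_n)\cap A_{m+n}$. The group $C_3\rtimes D_8$ is the one with ID $(24,8)$. Actions on varieties are faithful. Root lattices and surface singularities are denoted by $\sA_n$.

\subsection{IHS varieties}
A \emph{primitive symplectic variety} is a compact K\"ahler symplectic variety with $H^1(\mathcal O)=0$ and, up to scalar, a unique reflexive $2$-form. We write $Y\sim Y'$, and say that $Y$ and $Y'$ are \emph{deformation equivalent}, if they are joined by a chain of locally trivial families of such varieties over connected bases. Terminalizations are projective and $\Q$-factorial. We use the following facts about primitive symplectic varieties.

\begin{itemize}
\item[(F1)] The locally trivial Kuranishi space is smooth and universal, and its period map is a local isomorphism \cite[\S\S4--5]{BL22}.
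\item[(F2)] Birational projective $\Q$-factorial terminal ones are deformation equivalent \cite[Theorem 6.16, Corollary 6.17]{BL22}.
\item[(F3)] If $Y$ is projective, $\Q$-factorial and terminal, so is every projective $Y'\sim Y$. Small flat deformations of $Y$ are locally trivial and primitive symplectic \cite{Nam06}, \cite[\S\S4--5]{BL22}.
\item[(F4)] A K\"ahler class extends to a continuous family of K\"ahler classes over the Kuranishi space \cite[\S6]{BGL22}. By convexity, the K\"ahler cones therefore form an open subset of the bundle of real $(1,1)$-classes.
\end{itemize}

\begin{lemma}\label{lem:family}
Deformation equivalent projective primitive symplectic varieties with quotient singularities have deformation equivalent terminalizations.
\end{lemma}
\begin{proof}
Let $p\colon Y\to Z$ be a terminalization. As $Z$ is $\Q$-factorial, $Y$ is the blowup of the ideal $p_*\mathcal O(-D)$ for a suitable effective exceptional divisor $D$. The exceptional divisors are those of the minimal resolution along the codimension $2$ strata \cite[\S3]{BGMM25}, and the ideal is defined by orders of vanishing along them. Transport these orders along a path in a locally trivial family. The resulting ideal is locally a product, so its blowup is a locally trivial family of terminal crepant models. Their exceptional prime divisors remain $\Q$-Cartier, so the last model is a terminalization. Now apply (F2).
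\end{proof}

Let $\Gamma$ act symplectically on a projective K3 surface $S$, let $\theta\in\Aut(\Gamma)$ satisfy $\theta^2=1$, and let $\iota$ exchange the factors of $S^2$. The \emph{Fujiki fourfold} $S(\Gamma)^{[2]}_\theta$ is a terminalization of $S^2/\langle \iota,(g,\theta(g)):g\in\Gamma\rangle$. If $\theta$ is conjugation by an element $z$ with $z^2=1$, then conjugating by $(1,z)$ shows that it is birational to $S^{[2]}/\Gamma$.

\subsection{Symplectic actions}
A \emph{pair} $(X,G)$ is a manifold of $\KK$-type with a symplectic action of a finite group. We put $L=H^2(X,\Z)$, with its Beauville--Bogomolov form $q$, and write $L^G$ and $L_G=(L^G)^\perp$ for the invariant and coinvariant lattices. H\"ohn and Mason \cite{HM19} list the possible $(L_G,G)$ in their Table 12, and prove the following.

\begin{itemize}
\item[(H1)] Two pairs are equivariantly deformation equivalent if and only if their group lattices $(L,G)$ are isomorphic \cite[Theorem 8.8]{HM19}.
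\item[(H2)] The gluing map embeds the discriminant group of $L_G$ in that of $L^G$, with index $2$ \cite[Theorems 7.1, 8.3]{HM19}; see also \cite[Lemma 2.1]{Waw22}.
\item[(H3)] Each $(L_G,G)$ is obtained by restricting an action of one of fifteen maximal groups \cite[\S\S6, 8]{HM19}. These groups are recalled in Appendix \ref{appendix}.
\end{itemize}

A nontrivial element of $G$ fixes at most one surface. It fixes one exactly when it is an involution, or has order $3$ and coinvariant lattice of rank $18$ \cite[\S4]{HM19}. In the second case we call the subgroup it generates \emph{special}. We let $i$ be the number of involutions of $G$ and $t$ the number of special subgroups. The regular locus of a terminalization of $X/G$ is simply connected if and only if the involutions and special subgroups generate $G$ \cite[Proposition 8.1]{BGMM25}.

\section{Conjugate varieties and independence of the action}

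\subsection{Conjugate varieties}
For $\sigma\in\Aut(\C)$ and a projective variety $Y$, let $Y^\sigma$ be the conjugate variety.

\begin{prop}\label{prop:conj}
Let $Y\sim Y'$ be projective $\Q$-factorial terminal primitive symplectic varieties with $b_2\geq4$. Then $Y^\sigma\sim Y'^\sigma$ for all $\sigma\in\Aut(\C)$.
\end{prop}
\begin{proof}
Suppose first that $Y$ and $Y'$ are fibres of a family over a ball, embedded in a projective space. The Zariski closure $\mathcal Z$ of the image of the ball in the Hilbert scheme is irreducible. Let $\mathcal U\subset\mathcal Z^\sigma$ be the set of points representing $\Q$-factorial terminal primitive symplectic varieties. It contains $Y^\sigma$ and $Y'^\sigma$. By (F3) it is open in the Euclidean topology, and the family over it is locally trivial. It is also stable under $\Aut(\C/k)$, where $k$ is a countable algebraically closed field of definition of $\mathcal Z^\sigma$. Thus it contains one $k$-generic point, hence all of them. These points form a dense connected set, so $\mathcal U$ is connected and $Y^\sigma\sim Y'^\sigma$.

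Now let $Z\sim Y$ be arbitrary. By (F1), its small deformations $Z_P$ are indexed by an open set of oriented positive planes $P\subset H^2(Z,\mathbb R)$. By (F4),
\[
\mathcal K=\{(P,a): a\text{ is a K\"ahler class on }Z_P\}
\]
is open in $\{(P,a):a\perp P\}$, and the projection $(P,a)\mapsto a$ is a submersion. Fix $(P_0,a_0)\in\mathcal K$ and a neighbourhood $U$ on which this projection has connected fibres. For rational $a$, the family over the fibre of $U$ at $a$ is locally projective. By the first paragraph, the deformation class of $Z_P^\sigma$ takes a constant value $c(a)$ on that fibre.

Since $b_2\ge4$, there is $(P_0,a_1)\in U$ with $a_1$ not proportional to $a_0$. The plane $\langle a_0,a_1\rangle$ has signature $(1,1)$. Let $a$ and $b$ be rational classes close to $a_0$ and $a_1$ respectively, and let $P$ be the orthogonal projection of $P_0$ to $\langle a,b\rangle^\perp$. Then $(P,a)$ and $(P,b)$ both lie in $U$, so $c(a)=c(b)$. Keeping $b$ fixed, we see that $c$ is constant near $a_0$.

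Therefore the deformation class of $Z_P^\sigma$, defined on the dense subset of $\mathcal K$ where $a$ is rational, extends to a locally constant function on $\mathcal K$. As K\"ahler cones are connected, this function depends only on $P$. By universality it pulls back to a locally constant function on the base of any locally trivial family in the class of $Y$. Hence it takes the same value at $Y$ and at $Y'$.
\end{proof}

Comparing with a Hilbert square, we see in particular that conjugates of projective manifolds of $\KK$-type are of $\KK$-type.

Let $(X,G)$ be a pair. Denote by $\SO$ the special orthogonal group of $L^G_\Q$, acting trivially on $L_G$, and by $\Af$ the finite ad\`eles of $\Q$. For $g\in\SO(\Af)$ we have the $G$-lattice $gL=L_\Q\cap g(L\otimes\hat\Z)$.

\begin{lemma}\label{lem:CM}
Let $(X,G)$ be a projective pair with $\rk L^G=3$. Let $T\subset L^G_\Q$ be its transcendental plane, and $E=\Q(\sqrt{-\det T})$ the field of Hodge endomorphisms of $T$. Let $\sigma\in\Aut(\C/E)$, and let $s$ be a finite id\`ele of $E$ which corresponds to $\sigma$ under the Artin map, suitably normalized. View $s/\bar s$ as a rotation of $T\otimes\Af$ which fixes $T^\perp$. Then $H^2(X^\sigma,\Z)\simeq(s/\bar s)L$ as $G$-lattices.
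\end{lemma}
\begin{proof}
\'Etale cohomology gives an equivariant isomorphism $\sigma_*\colon H^2(X,\hat\Z(1))\to H^2(X^\sigma,\hat\Z(1))$. It preserves N\'eron--Severi groups, ample classes and intersection numbers, so it is an isometry by the Fujiki relation.

Let $C$ be an elliptic curve with complex multiplication by $E$. The Hodge structure $T(1)$ is isomorphic to the space of $E$-antilinear endomorphisms of $H_1(C,\Q)$. The motive of $H^2(X)$ is abelian \cite[\S1.5]{And96}, so this isomorphism is absolute Hodge. Hence $\sigma_*$ carries it to a rational isomorphism between the corresponding spaces for $X^\sigma$ and $C^\sigma$.

By the main theorem of complex multiplication \cite[Theorem 5.4]{Shm71}, $\sigma$ acts on $H_1(C,\Af)$ as $\alpha\circ s$, for an $E$-linear isomorphism $\alpha\colon H_1(C,\Q)\to H_1(C^\sigma,\Q)$. For antilinear $f$ we have $sfs^{-1}=(s/\bar s)f$. Therefore $\sigma_*=\eta\circ(s/\bar s)$, where $\eta$ is rational both on $T$ and on $T^\perp=\NS(X)_\Q$. The equivariant isometry $\eta$ maps $(s/\bar s)L$ onto $H^2(X^\sigma,\Z)$.
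\end{proof}

\subsection{Independence of the action}
Fix a coinvariant lattice $(L_G,G)$ and a maximal group $G_0\supset G$ as in (H3). For a pair $(X,G)$ with this coinvariant lattice, let $K\subset\SO(\Af)$ be the stabilizer of $L$. Let $\sn\colon\SO(\Af)\to\Af^\times/\Af^{\times2}$ be the spinor norm. Recall that $\Af^\times=\Q_{>0}\times\hat\Z^\times$, and put $N=4\cdot3\cdot5\cdot7\cdot11$.

\begin{lemma}\label{lem:genus}\hfill
\begin{enumerate}
\item Any pair with the same coinvariant lattice has second cohomology $gL$ for some $g\in\SO(\Af)$.
\item $\sn(K)$ contains the classes of all units congruent to $1$ modulo $N$. If $G_0\neq A_{3,5}$, then $\pm\sn(K)$ contains the classes of all units.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove both claims for one pair, since replacing $L$ by $gL$ conjugates $K$. So we assume that $M=L^G$ contains the lattice $M_0$ attached to $G_0$ in Table \ref{table:max}. If $x\in M$ and $q(x)/2$ is prime to $p$, the reflection in $x$ preserves $L\otimes\Z_p$ and has spinor norm $q(x)/2$.

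(1) Let $M'$ be the other invariant lattice. By (H2), the discriminant forms of $M$ and of $M'$ are both the orthogonal sum of those of $L_G(-1)$ and $L$, compatibly with the gluing maps. The lattices have the same signature. By \cite[Corollary 1.9.4, Theorem 1.9.5]{Nik79}, the identification of discriminant forms is induced by isometries $M\otimes\Z_p\simeq M'\otimes\Z_p$. Identifying $M_\Q$ with $M'_\Q$ by Hasse--Minkowski, we obtain an ad\`elic isometry $g$ carrying $L$ to the other lattice. A vector $x$ as above exists in $M_0$ for every $p\ne3$. We make $\det g_3=1$ by a rational reflection, and then correct the other determinants by local reflections.

(2) Take products of two of these reflections. If $p$ is odd and $M_0$ has rank at least $2$ modulo $p$, then $q/2$ takes all nonzero values modulo $p$, and we obtain all of $\Z_p^\times$. For $p=2$, three distinct odd values modulo $8$ give $\Z_2^\times$, while the values $3$ and $7$ give $1+4\Z_2$. Table \ref{table:max} lists the primes at which this does not give all units. Unless $G_0=A_{3,5}$ there is at most one, and at that prime $-1$ supplies the missing classes.
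\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,G)$ and $(X',G)$ be projective pairs with equivariantly isometric coinvariant lattices, and let $Y$, $Y'$ be terminalizations of the quotients.
\begin{enumerate}
\item If $\rk L^G\ge4$, the pairs are equivariantly deformation equivalent.
\item If $b_2(Y)\geq4$, then $Y\sim Y'$.
\end{enumerate}
\end{theorem}
Part (1) is the uniqueness expected by H\"ohn and Mason; see \cite[Conjecture 7.2]{HM19}.
\begin{proof}
(1) We may assume $G_0\ne A_{3,5}$. Indeed, an element of order $15$ has invariant lattice of rank $3$, and a subgroup of $A_{3,5}$ without such elements lies in $S_5$, $A_{4,3}$ or $S_3^2$. These three groups occur once in \cite[Table 12]{HM19}, and each embeds in $A_7$ or $S_6$.

As $L^G$ is indefinite, $\sn(\SO(\Q))$ is the image of $\Q^\times$. Strong approximation for the spin group identifies $\SO(\Q)\backslash\SO(\Af)/K$ with $\Af^\times/\Q^\times\Af^{\times2}\sn(K)$. This is trivial by Lemma \ref{lem:genus}, and we conclude by (H1).

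(2) By (1) and Lemma \ref{lem:family}, we may assume $\rk L^G=3$. Let $\mathcal R$ be the set of $g\in\SO(\Af)$ such that $gL$ is the cohomology of a projective pair whose terminalization is deformation equivalent to $Y$. By (H1) and Lemma \ref{lem:family}, every projective pair with cohomology $gL$ then has this property. By Lemma \ref{lem:genus}, it is enough to show that $\mathcal R=\SO(\Af)$.

The set $\mathcal R$ contains $1$ and is a union of double cosets $\SO(\Q)gK$, so it is open and closed. Hence $\mathcal H=\{h:h\mathcal R=\mathcal R\}$ is a closed subgroup containing $\SO(\Q)$, and $\mathcal HK\subset\mathcal R$.

By Proposition \ref{prop:conj}, $\Omega=\{\sigma\in\Aut(\C):Y^\sigma\sim Y\}$ is a group. It contains $\Aut(\C/k)$ for a finitely generated field $k$. It also contains complex conjugation, by (H1), because complex conjugation does not change the $G$-lattice $L$.

\emph{Step 1: rotations.} Let $T\subset L^G_\Q$ be an oriented plane, with associated imaginary quadratic field $E$. Let $s$ be a finite id\`ele of $E$ corresponding to some $\sigma\in\Omega\cap\Aut(\C/E)$. We claim that $s/\bar s\in\mathcal H$.

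Take $g\in\mathcal R$. The twistor family of an invariant K\"ahler class realizes every oriented plane of $L^G_{\mathbb R}$ as a period. So there is a projective pair $(X_1,G)$ with cohomology $gL$ and transcendental plane $T$. Its terminalization satisfies $Y_1\sim Y$, and Proposition \ref{prop:conj} gives $Y_1^\sigma\sim Y^\sigma\sim Y$. By Lemma \ref{lem:CM}, $(s/\bar s)g\in\mathcal R$. The id\`eles $s$ under consideration form a group, and the claim follows.

\emph{Step 2: the spinor kernel.} Choose $p$ such that $\SO(\Q_p)\simeq\mathrm{PGL}_2(\Q_p)$. The id\`eles of Step 1 form an open subgroup, since $\Omega\supset\Aut(\C/k)$. Hence the closed subgroup $\mathcal H\cap\SO(\Q_p)$ is nontrivial. It is normalized by $\SO(\Q)$, which is dense in $\SO(\Q_p)$. So it is normal, and contains $\mathrm{PSL}_2(\Q_p)$. By strong approximation, $\mathrm{Spin}(\Q)\mathrm{Spin}(\Q_p)$ is dense in $\mathrm{Spin}(\Af)$. Thus $\mathcal H\supset\ker(\sn)$.

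\emph{Step 3: spinor norms.} Since $\sn(\SO(\Q))$ is the image of $\Q_{>0}$, it remains to show that $\sn(\mathcal HK)$ contains all units. Let $\chi\colon\Aut(\C)\to\hat\Z^\times$ be the cyclotomic character, and let $\sigma\in\Omega$. Infinitely many fields $E$ occur in Step 1, because almost every prime exactly divides the square of some vector of $L^G$. Choose one with $E\not\subset k(\mu_N)$. After composing $\sigma$ with an element of $\Aut(\C/k(\mu_N))$, which does not change $\chi(\sigma)$ modulo $N$, we may assume that $\sigma$ fixes $E$. The spinor norm of $s/\bar s$ is $\mathrm{Nm}_{E/\Q}(s)$. By class field theory this equals $\chi(\sigma)$ up to squares and $\Q_{>0}$. Lemma \ref{lem:genus} now gives $\chi(\Omega)\subset\sn(\mathcal HK)$.

Complex conjugation has $\chi=-1$, which completes the proof if $G_0\ne A_{3,5}$. Suppose that $G_0=A_{3,5}$. The number of exceptional divisors is determined by $G$ and its special subgroups (see \cite[\S4]{Maz26}), so all pairs with this coinvariant lattice give the same $b_2\ge4$. We may therefore take for $X$ the Fano variety of lines on the cubic
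\[
x_1^3+\dots+x_8^3=x_1+x_2+x_3=x_4+\dots+x_8=0 .
\]
Both $X$ and the action are defined over $\Q$. By (F2), $\Omega=\Aut(\C)$, and so $\chi(\Omega)=\hat\Z^\times$.
\end{proof}

\begin{cor}\label{cor:four}
Let $(X,G)$ be a projective pair. A terminalization of $X/G$ has $b_2=4$ and simply connected regular locus if and only if $G$ is $L_2(11)$, $A_7$ or $L_3(4)$. Each group gives a single deformation class, and the three classes are distinct.
\end{cor}
\begin{proof}
The two conditions force $\rk L_G=20$ and a single exceptional divisor. In a group of odd order a special subgroup produces two divisors. So $G$ has one conjugacy class of involutions, and this class generates $G$.

A group with this property and with a nontrivial normal $2$-subgroup is a $2$-group, and hence is $C_2$. Thus $G$ has no nontrivial normal $2$-subgroup. If $G$ is solvable, the same remark applies to its quotient by the largest normal subgroup of odd order, and gives $|G|\equiv2\pmod4$. The groups of rank $20$ in \cite[Table 12]{HM19} that satisfy these restrictions all appear in \cite[Table 1]{Maz26}, except $S_6$ and $L_3(4)$. That table leaves only $L_2(11)$ and $A_7$, and $S_6$ has three classes of involutions.

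Conversely, the three groups have the required invariants \cite{Maz26,DKPW26}. Each occurs once in \cite[Table 12]{HM19}, so Theorem \ref{thm:main} applies. Their orders differ modulo squares, so Proposition \ref{prop:gamma} below separates the classes.
\end{proof}

\section{Second Chern class of a terminalization}

Let $Y$ be a terminal IHS fourfold. The forms $\alpha^4$ and $c_2(Y)\alpha^2$ on $H^2(Y,\Q)$ are multiples of $q_Y(\alpha)^2$ and $q_Y(\alpha)$, and the constants are invariant under locally trivial deformation \cite[Proposition 4.4]{CGG22}. Hence
\[
\gamma(Y)=\frac{(c_2(Y)\,\alpha^2)^2}{12\,\alpha^4},\qquad q_Y(\alpha)\neq0,
\]
is a deformation invariant. These constants were studied for orbifolds in \cite{BS22}. The next result refines the obstruction used in \cite{Men22,Maz26}, which is the class of $\gamma$ modulo squares.

\begin{prop}\label{prop:gamma}\hfill
\begin{enumerate}
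\item For a projective pair $(X,G)$, a terminalization $Y$ of $X/G$ has $\gamma=(5+i+4t)^2/|G|$.
\item For a group $H$ of induced symplectic automorphisms of $K_2(A)$, with $i$ involutions and $t$ subgroups of order $3$ fixing a surface, $\gamma=(9+i+4t)^2/(3|H|)$.
\item For $S(\Gamma)^{[2]}_\theta$ we have $\gamma=(4+r)^2/|\Gamma|$, where $r=\#\{g\in\Gamma:\theta(g)=g^{-1}\}$.
\item In (1), suppose that $t=0$ and that the conjugacy classes of involutions have sizes $k_1,\dots,k_n$. Then $q_Y$ is similar over $\Q$ to $L^G\oplus\langle-8k_1,\dots,-8k_n\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
Write the quotient as $X/G$ in all cases, and let $\alpha$ be a very ample class on it. Let $\Phi$ run over the surfaces in $X$ with nontrivial pointwise stabilizer, and let $n_\Phi$ be the order of this stabilizer. Two general members of $|\alpha|$ cut out a surface $\Sigma$ with $\frac n{|G|}\sum_{n_\Phi=n}\Phi\cdot\alpha^2$ points of type $\sA_{n-1}$. The preimage of $\Sigma$ in $X$ is smooth, and its preimage in $Y$ is its minimal resolution. By adjunction, each preimage has Euler number $c_2\alpha^2+3\alpha^4$, computed on the fourfold containing it. Comparing the two Euler numbers gives
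\[
|G|\,c_2(Y)\alpha^2=c_2(X)\alpha^2+\sum_\Phi(n_\Phi^2-1)\,\Phi\cdot\alpha^2 .
\]

The values of $(\alpha^4,c_2\alpha^2)$ on $X$ are $(3q^2,30q)$ in case (1), $(9q^2,54q)$ in case (2) and $(6q^2,48q)$ in case (3). Here $q=q(\alpha)$, except in case (3), where $\alpha=(a,a)$ and $q=a^2$.

In case (3) the surfaces $\Phi$ are $r$ graphs, each of degree $4q$, and $|G|=2|\Gamma|$. In the other cases, let $g$ fix $\Phi$. The form $\Phi\cdot\alpha^2$ on $H^2(X)^g$ vanishes on the periods of equivariant deformations, so it is a multiple of $q$. The multiple can be computed on one model of the action of $g$; in case (1) there is only one model up to deformation, by Theorem \ref{thm:main}(1). The multiple is $2$ for the surfaces $\{x,gx\}\subset S^{[2]}$ and $\{0,x,-x\}\subset K_2(A)$, and $3$ for $\{x,gx,g^2x\}\subset K_2(A)$. A special subgroup fixes the surface of lines joining two plane cubics \cite[\S3]{Kaw09}. This has Pl\"ucker degree $18=3\cdot6$, so the multiple is again $3$. This proves (1)--(3).

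For (4), normalize $q_Y$ to agree with $q$ on $L^G$, and let $E_1,\dots,E_n$ be the exceptional divisors. The Fujiki relation gives $|G|\,E_jE_l\alpha^2=q_Y(E_j,E_l)q(\alpha)$. Over $\Sigma$ the divisors are disjoint, and $E_j$ consists of $4k_jq(\alpha)/|G|$ disjoint $(-2)$-curves.
\end{proof}

\section{Terminalizations of quotients of Fano varieties of lines}

From now on $F$, $G$ and $Y$ are as in Theorem \ref{intro:class}. In Table \ref{table:classes}, the values of $b_2$ for nontrivial $G$ come from \cite[Table 1]{Maz26}, and $\gamma$ is given by Proposition \ref{prop:gamma}. The last column records another member of the deformation class, to be found below:
\begin{itemize}
\item H is a terminalization of $S^{[2]}/G$, for an induced action;
\item K is a terminalization of $K_2(A)/(G/C_3)$;
\item a group $\Gamma$ is the Fujiki fourfold $S(\Gamma)_\theta^{[2]}$ of Proposition \ref{prop:fermat}.
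\end{itemize}

\begin{table}[ht]
\caption{Terminalizations with simply connected regular locus}\label{table:classes}
\small
$\begin{array}{r|l|r|r|c|c||r|l|r|r|c|c}
b_2&G&i&t&\gamma&\text{model}&b_2&G&i&t&\gamma&\text{model}\\\hline
23&1&0&0&25&\mathrm H&8&C_3^3\rtimes S_3&9&4&50/9&A_{3,3}\\
16&C_2&1&0&18&\mathrm H&8&C_3^3\rtimes D_8&33&4&27/2&C_3\rtimes D_8\\
14&C_2^2&3&0&16&\mathrm H&7&C_3&0&1&27&\mathrm K\\
11&D_8&5&0&25/2&\mathrm H&7&C_3^2&0&2&169/9&C_3^2\\
11&C_3^3&0&4&49/3&C_3&7&C_3^3\rtimes S_4&45&4&121/18&A_{4,3}\\
10&S_3&3&0&32/3&\mathrm H&7&A_{4,3}&21&0&169/18&\mathrm H\\
10&D_{12}&7&0&12&\mathrm H&7&S_3\wr C_2&21&0&169/18&\mathrm H\\
8&D_{10}&5&0&10&\mathrm H&6&C_3\times S_3&3&2&128/9&C_3\times S_3\\
8&A_{3,3}&9&0&98/9&\mathrm H&6&Q_8\rtimes S_3&13&0&27/4&\mathrm H\\
8&S_4&9&0&49/6&\mathrm H&6&A_5&15&0&20/3&\mathrm H\\
8&S_3^2&15&0&100/9&\mathrm H&6&S_5&25&0&15/2&\mathrm H\\
8&C_6&1&1&50/3&\mathrm K&5&L_2(7)&21&0&169/42&\mathrm H\\
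8&C_3\times S_3&3&1&8&\mathrm K&5&A_6&45&0&125/18&\mathrm H\\
8&C_3\times A_{3,3}&9&1&6&\mathrm K&5&A_{3,5}&45&0&125/18&\\
8&C_3^3\rtimes C_2&9&4&50/3&C_6&4&L_2(11)&55&0&60/11&\\
8&C_3^3\rtimes C_2^2&27&4&64/3&C_2\times C_6&4&A_7&105&0&605/126&
\end{array}$
\end{table}

\subsection{Groups without special subgroups}
By \cite[Table 1]{Maz26}, the groups with $t=0$ are those of Table \ref{table:classes} together with $C_3\rtimes D_8$. Each occurs once in \cite[Table 12]{HM19}, so each gives a single deformation class by Theorem \ref{thm:main}. All except $A_{3,5}$, $L_2(11)$ and $A_7$ act symplectically on K3 surfaces \cite{Muk88}, which yields the models H.

\begin{prop}\label{prop:S4}
The groups $S_4$ and $C_3\rtimes D_8$ give the same deformation class.
\end{prop}
\begin{proof}
Let $A_{4,4}$ act symplectically on a projective K3 surface $S$ \cite{Muk88}. Let $V_1$ and $V_2$ be its two normal Klein subgroups, and put $H=\langle(123),(12)(56)\rangle$. Then $V_1\rtimes H\simeq S_4$ and $V_2\rtimes H\simeq C_3\rtimes D_8$. Let $\mathcal G\subset\Aut(S^2)$ be generated by $\iota$, by $V_1\times V_1$, and by the diagonal copy of $V_1V_2H$. Dividing first by $V_1\times V_1$, we see that $S^2/\mathcal G$ is birational to $S_1^{[2]}/(V_2\rtimes H)$, where the K3 surface $S_1$ resolves $S/V_1$.

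Now divide first by the normal subgroup $\mathcal N$ generated by $\iota$ and the diagonal copy of $V_1V_2\simeq C_2^4$. For $1\ne g\in C_2^4$, the group $C_2^4/\langle g\rangle$ acts freely, hence transitively, on the eight fixed points of $g$ in $S$. It follows that $S^2/\mathcal N$ has only singularities $\sA_1\times\C^2$ and $\sA_1\times\sA_1$. Resolving each factor minimally gives a smooth projective fourfold, on which $\mathcal G/\mathcal N\simeq V_1\rtimes H$ acts symplectically. This fourfold is of $\KK$-type by \cite[Proposition 14.5]{Fuj83}; see also \cite[\S1.3]{BGMM25}. We conclude by (F2).
\end{proof}

\subsection{Groups with one special subgroup}
\begin{prop}\label{prop:kummer}
If $t=1$, then $Y$ is deformation equivalent to $K_2(A)$ or to a terminalization of $K_2(A)/(T\rtimes\{\pm1\})$ with $T\subset A[3]$. The latter class depends only on $d=\dim_{\mathbb F_3}T$, and is the same for $d$ and $4-d$.
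\end{prop}
\begin{proof}
The special subgroup $C$ is generated by $\mathrm{diag}(1,1,1,\omega,\omega,\omega)$, and the cubic has equation $f_1(x_0,x_1,x_2)+f_2(x_3,x_4,x_5)$. An involution of $G$ lifts to a matrix with eigenvalues $(1,1,1,1,-1,-1)$ fixing the equation \cite{Fu16}. This matrix normalizes $C$ and has nonzero trace, so it preserves both sets of variables. Hence it centralizes $C$ and fixes the Hessians of $f_1$ and $f_2$. In the Jacobian ring these Hessians span the $C$-invariant part of $H^{2,2}_{\rm prim}$. So $G/C$ acts trivially on the second cohomology of the crepant resolution of $F/C$.

This resolution is of Kummer type \cite[\S3]{Kaw09}. Automorphisms acting trivially on $H^2$ deform with the manifold \cite[Theorem 2.1]{HT13}, and on $K_2(A)$ they form the group $A[3]\rtimes\{\pm1\}$ \cite{BNS11}. Being generated by involutions, $G/C$ is trivial or conjugate to some $T\rtimes\{\pm1\}$. Only $d$ matters, because the monodromy group $\mathrm{SL}_4(\Z)$ of complex $2$-tori is transitive on subspaces of $A[3]$ of given dimension.

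For the last claim, compare \cite[\S12]{BGMM25}. Write $H_1(A,\Z)=\Lambda_1\oplus\Lambda_2$ with $T=\frac13\Lambda_1/\Lambda_1$. Our quotient is birational to the quotient by $O(\sA_2)$ of the torus with lattice $(\sA_2^\vee\otimes\Lambda_1)\oplus(\sA_2\otimes\Lambda_2)$. Identify $\sA_2\subset\sA_2^\vee$ with $\sqrt{-3}\,\Z[\omega]\subset\Z[\omega]$. Multiplication by $\sqrt{-3}$ normalizes $O(\sA_2)$ and carries this lattice to $(\sA_2\otimes\Lambda_1)\oplus(\sA_2^\vee\otimes3\Lambda_2)$. This is the same construction for an isogenous surface, with $4-d$ in place of $d$.
\end{proof}

\subsection{Groups with several special subgroups}
If $t\ge2$, we may assume that the cubic is the Fermat cubic \cite[\S3]{Maz26}. Its symplectic automorphism group is $V\rtimes A_6$, where $V=\{a\in\mathbb F_3^6:\sum a_j=0\}/\langle(1,\dots,1)\rangle$. The special subgroups are the ten isotropic lines of the form $\sum a_j^2$, which has Witt index $1$. Thus $W=G\cap V$ contains a hyperbolic plane, and is nondegenerate of dimension $2$, $3$ or $4$. Accordingly $t=2$, $4$ or $10$. Put
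\[
B=V/W,\qquad \bar G=G/W\subset A_6,\qquad\Gamma=VG/W=B\rtimes\bar G,
\]
and let $\theta\in\Aut(\Gamma)$ invert $B$ and fix $\bar G$ pointwise. The next statement extends the identifications of Kummer quotients with Fujiki fourfolds in \cite[\S12]{BGMM25}.

\begin{prop}\label{prop:fermat}
There is a symplectic action of $\Gamma$ on a projective K3 surface $S$ such that $Y\sim S(\Gamma)^{[2]}_\theta$.
\end{prop}
\begin{proof}
\emph{Step 1: resolutions.} By \cite[Theorem 4.2]{Kaw09}, $F/V$ has a crepant resolution birational to the Hilbert square of a K3 surface. So the stabilizers in $V$ are generated by symplectic reflections \cite{Ver00}, and the singularities of $F/V$ are $\sA_2\times\C^2$ or $\sA_2\times\sA_2$. Resolving each factor minimally gives a canonical resolution $R$, of $\KK$-type, with ten pairs of exceptional divisors.

Let $Z\to F/W$ resolve in the same way the $t$ surfaces fixed by elements of $W$. Then $Z$ has quotient singularities and $\Gamma$ acts on it. The quotient $Z/\bar G$ is birational to $Y$, and $R\to Z/B$ contracts the remaining $10-t$ pairs of divisors. By (F2) and Lemma \ref{lem:family} we are free to deform $(Z,\Gamma)$ locally trivially, and $R$ deforms along with it.

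\emph{Step 2: an invariant class of square $-2$ and divisibility $2$.} The class of a prime exceptional divisor on $R$ is a $(-2)$-class, or twice a $(-2)$-class of divisibility $2$ \cite[Theorem 9.17]{Mar11}. Each of our pairs has Gram matrix proportional to $\sA_2$, which excludes the second case. So the twenty divisors span $\sA_2(-1)^{10}$. Their complement in $R$ has fundamental group $V$, so this lattice has index $81$ in its saturation. The saturation therefore has determinant $9$.

Its orthogonal complement $M$ is then even and positive definite, of rank $3$ and determinant $18$. A reduced Gram matrix has diagonal $(2,2,c)$ with $c\le8$, or $(2,4,4)$, and inspecting these gives $M=\sA_2\oplus\Z h$ with $q(h)=6$. The class $h$ has divisibility $2$ in $H^2(R,\Z)$, since $M$ is an orthogonal summand at the prime $2$. Moreover $M_\Q=H^2(F,\Q)^V$ has rank $3$, so it is fixed by $V\rtimes A_6$.

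Let $\rho$ be the sum of the $2t$ divisors not contracted in $Z/B$, so that $q(\rho)=-2t$. Choose $m\in\sA_2\subset M$ with $q(m)=2t-2\in\{2,6,18\}$. Then
\[
\delta=h+2m+2\rho
\]
has square $-2$ and divisibility $2$. It is $\bar G$-invariant and orthogonal to the contracted divisors.

\emph{Step 3: deformation to a Hilbert square.} Move $F$ in its invariant twistor family until $h+2m$, and hence $\delta$, has type $(1,1)$. Let $P\subset H^2(R,\Z)$ be the lattice of $\bar G$-invariant classes orthogonal to $\delta$ and to the contracted divisors. It has three positive directions. By (F1), $(Z,\Gamma)$ deforms over an open subset of the period domain of $P$.

At a very general point $\NS(R)=P^\perp$ is negative definite, with $\Z\delta$ as an orthogonal summand. So every $(-2)$-class in $\NS(R)$ other than $\pm\delta$ is orthogonal to $\delta$. Write an invariant K\"ahler class as $\kappa-c\delta$ with $\kappa\perp\delta$, and choose the sign of $\delta$ so that $c>0$. Then:
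\begin{itemize}
\item[$(*)$] no $(-2)$-class in $\NS(R)\setminus\{\pm\delta\}$ is orthogonal to a point of the segment $[\kappa,\kappa-c\delta]$.
\end{itemize}
The $(-2)$-classes define a locally finite arrangement in the Grassmannian of positive $3$-spaces, so $(*)$ is an open condition. We move to a nearby point at which $Z$ and $R$ are projective and $(*)$ holds for an invariant K\"ahler class.

By the Torelli theorem and the surjectivity of the period map, $\delta^\perp=H^2(S_1,\Z)$ for a projective K3 surface $S_1$ with K\"ahler class $\kappa$ and a symplectic action of $\bar G$. The resulting Hodge isometry $H^2(S_1^{[2]},\Z)\simeq H^2(R,\Z)$ preserves positive cones, so it is a parallel transport operator. By $(*)$ it sends the K\"ahler class $\kappa-\varepsilon\delta$, for small $\varepsilon>0$, into the fundamental exceptional chamber of $R$. It is therefore induced by a birational map \cite[Theorems 1.6, 9.1, 9.17]{Mar11}. This map is $\bar G$-equivariant, since birational automorphisms act faithfully on $H^2$.

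The class of a contracted prime divisor $D$ is the class of an effective curve $C$ on $S_1$. As $D$ is rigid, it corresponds to the divisor of subschemes meeting $C$, and $C$ is irreducible. We obtain $10-t$ disjoint $\sA_2$-configurations on $S_1$. Let $U$ be their complement.

\emph{Step 4: the cover.} The cover $Z\to Z/B$ is \'etale over the smooth locus of $Z/B$, so it induces a connected \'etale $B$-cover of $U^{[2]}$. Since $\pi_1(U^{[2]})=H_1(U,\Z)$, this comes from a $B$-cover $\tilde U\to U$, and $Z$ is birational to $\tilde U^2/\langle\iota,(b,b^{-1}):b\in B\rangle$. The cover ramifies along each configuration, because the special subgroups not contained in $W$ inject into $B$. Hence $\tilde U$ is completed by finitely many points to a smooth surface $S$. This surface has trivial canonical bundle and Euler number $|B|\bigl(24-\frac83(10-t)\bigr)=24$, so it is a K3 surface.

The group $\bar G$ preserves the cover, and its lifts to $S$ form a symplectic group $\Gamma'$. The diagonal action gives a homomorphism from $\Gamma'$ to the Galois group $\Gamma$ of $Z$ over $R/\bar G$. It induces the identity on $\bar G$ and $b\mapsto b^2$ on $B$, so it is an isomorphism. Thus $Z/\bar G$ is birational to $S(\Gamma)^{[2]}_\theta$.
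\end{proof}

\subsection{Deformation classes}
\begin{theorem}\label{thm:class}
The variety $Y$ is deformation equivalent to a variety of Table \ref{table:classes}. Every row occurs and defines one deformation class. These classes are pairwise distinct, except possibly for the rows $A_{4,3}$ and $S_3\wr C_2$.
\end{theorem}
\begin{proof}
All rows occur by \cite[Table 1]{Maz26}. The cases $t=0$ and $t=1$ were settled above. For $t\geq2$ we apply Proposition \ref{prop:fermat}, noting that $\bar G$ is generated by involutions. If some $z\in\bar G$ with $z^2=1$ is central and inverts $B$, then $\theta$ is conjugation by $z$, and $Y$ lies in the class H of the group $\Gamma$.
\begin{itemize}
\item If $t=10$, this applies with $z=1$ and $\Gamma=\bar G\subset A_6$.
\item If $t=4$, the stabilizer of $W$ in $A_6$ is $S_4$. It acts on $W$ by the reflection representation and on $B$ by the sign. The subgroups $\langle(12)\rangle$ and $\langle(12),(34)\rangle$ of $S_4$ give the classes H of $S_3$ and $D_{12}$. Up to conjugacy, the other possibilities for $\bar G$ are $1$, $\langle(12)(34)\rangle$, the normal Klein group, $S_3$, $D_8$ and $S_4$.
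\item If $t=2$, the stabilizer of $W$ is $D_8$. It acts faithfully on $B$, and its central involution $z$ acts by $-1$. If $z\in\bar G$ we obtain the classes H of $A_{3,3}$, $S_3^2$ and $S_3\wr C_2$. Otherwise $\bar G$ is trivial or generated by a noncentral involution.
\end{itemize}
In the eight remaining cases $G\simeq W\rtimes\bar G$ has ID $(27,5)$, $(54,13)$, $(108,40)$, $(162,10)$, $(216,158)$, $(648,704)$, $(9,2)$ or $(18,3)$, and $\rk L_G=20$. Each of these groups occurs once with this rank in \cite[Table 12]{HM19}. By Theorem \ref{thm:main} each gives one class, and these are the rows with $t\ge2$.

The invariants $(b_2,\gamma)$ separate all rows apart from three pairs, one of which is the exception in the statement. The second pair is $C_6$ and $C_3^3\rtimes C_2$. The terminalization of $K_2(A)/\{\pm1\}$ has only quotient singularities of order $2$, while $S(C_6)_\theta^{[2]}$ has some of order $3$ \cite[Theorem 1.11, \S1.2]{Men22}.

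The third pair is $A_6$ and $A_{3,5}$. There is an action of $A_6$ on a K3 surface with invariant lattice $\langle6,6,20\rangle$ over $\Q$ \cite[\S10]{Has12}. For $A_{3,5}$, Table \ref{table:max} gives $L^G_\Q=\langle6,10,30\rangle$, and the classes of involutions have sizes $15$ and $30$. By Proposition \ref{prop:gamma}(4), the two forms $q_Y$ are similar to
\[
\langle6,6,20,-2,-360\rangle\qquad\text{and}\qquad\langle6,10,30,-120,-240\rangle .
\]
Over $\Q_5$ the first has residue forms $\langle1,1,3\rangle$ and $\langle4,3\rangle$, hence Witt index $1$. The second has residue forms $\langle1\rangle$ and $\langle2,1,1,2\rangle$, hence Witt index $2$. So the forms are not similar.
\end{proof}

\subsection{New deformation classes}
\begin{theorem}\label{thm:new}
The rows $L_2(11)$, $A_7$, $A_{3,5}$ and $C_3^3\rtimes D_8$ give four new deformation classes. No other row does, except possibly $C_3^3\rtimes S_4$.
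\end{theorem}
\begin{proof}
The rows marked H or K belong to \cite{BGMM25}. The groups in the last column, other than $C_3\rtimes D_8$ and $A_{4,3}$, are admissible, so their rows belong to \cite[Theorem 1.11]{Men22}. The classes of $L_2(11)$ and $A_7$ are new by \cite{Maz26}. For the other two we use Proposition \ref{prop:gamma}, comparing only with varieties whose regular locus is simply connected.

For $A_{3,5}$, the value $\gamma=125/18$ forces the order of the group to be divisible by $5$. This excludes Menet's list and the Kummer quotients. For $S^{[2]}/H$ it forces $45$ to divide $|H|$, so $H=A_6$ by \cite{Muk88}. This is excluded by Theorem \ref{thm:class}.

For $C_3^3\rtimes D_8$ we have $b_2=8$ and $\gamma=27/2$. In Menet's list, the groups with $b_2=8$ and order $6m^2$ are $C_6$ and $S_4$. They have $r=6$ and $r=10$, hence $\gamma=50/3$ and $49/6$. The Kummer quotients with $b_2=8$ have $|H|\equiv2\pmod4$ \cite{BGMM25}. Then $(9+i+4t)^2=81|H|/2$ would be odd, whereas $i$ is odd in any group of even order. For $S^{[2]}/H$ we would need $|H|=6m^2$ and $i=9m-5$, so $m$ is even. By Xiao's list \cite{Xia96} the possible orders are $24$, $96$ and $384$. The groups of these orders in that list have at most $9$, $27$ and $51$ involutions respectively, instead of the required $13$, $31$ and $67$.
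\end{proof}

The row $C_3^3\rtimes S_4$ has the same $b_2$ and $\gamma$ as the quotient of $K_2(A)$ by the group of order $216$ in \cite{BGMM25}. We do not know whether the two are deformation equivalent.

\appendix
\section{Maximal symplectic groups}\label{appendix}
For each maximal group $G_0$, Table \ref{table:max} gives the invariant lattice $M_0$ of one action, taken from \cite[Table 9]{HM19}; see also \cite[Table 1]{Waw22}. The symbol $[a,b,c]$ stands for the Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The last column lists the odd primes modulo which $M_0$ has rank at most $1$. It also lists the prime $2$ in the one case where the third column has only two residues modulo $8$.

\begin{table}[ht]
\caption{Invariant lattices of the maximal groups}\label{table:max}
\small
$\begin{array}{l|l|l|l}
G_0&M_0&\text{odd values of }q/2&\text{primes}\\\hline
L_2(11)&[2,1,6]\oplus\langle22\rangle&1,3,5&11\\
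L_3(4)&\langle2\rangle\oplus[10,4,10]&1,5,7&\\
A_7&[2,1,2]\oplus\langle70\rangle&1,3,7&\\
2^3{:}L_2(7)&\langle4\rangle\oplus[6,2,10]&3,5,7&\\
2\times L_2(7)&\langle2,14,14\rangle&1,7,11&7\\
2^4{:}A_6&\langle2,4,24\rangle&1,3,13&\\
2^4{:}S_5&\langle2,4,40\rangle&1,3,21&\\
S_6&[4,2,4]\oplus\langle30\rangle&15,17,21&3\\
M_{10}&\langle2,4,30\rangle&1,3,15&\\
A_{3,5}&[4,1,4]\oplus\langle30\rangle&3,5,15&3,5\\
Q(3^2{:}2)&\left(\begin{smallmatrix}6&2&2\\2&6&-2\\2&-2&14\end{smallmatrix}\right)&3,7&2\\
2^4{:}(S_3\times S_3)&\langle4,6,24\rangle&3,5,15&3\\
3^2{:}QD_{16}&[4,2,10]\oplus\langle12\rangle&5,9,11&3\\
3^{1+4}{:}2.2^2&\langle6,6,6\rangle&3,9,15&3\\
3^4{:}A_6&[6,3,6]\oplus\langle6\rangle&3,9,21&3
\end{array}$
\end{table}

\end{document}
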